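# Selectively sequentially pseudocompact topologies on all pseudocompact Abelian and relatively free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that an Abelian or relatively free group which admits a pseudocompact group topology also admits a selectively sequentially pseudocompact group topology of the same weight. This answers a question of García-Ferreira and Tomita and its stronger form due to Dorantes-Aldama and Shakhmatov. Our topologies have a strictly stronger property: every metrizable continuous image of the group is already the image of a compact metrizable subspace. We also determine the varieties of groups in which the two questions have a positive answer.

## 1. Introduction

Spaces are Tychonoff and group topologies are Hausdorff. A space is *selectively sequentially pseudocompact* (SSP) if, for every sequence $(U_n)$ of nonempty open sets, one can choose $x_n\in U_n$ so that $(x_n)$ has a convergent subsequence. It is *selectively pseudocompact*, or *strongly pseudocompact*, if one can choose the $x_n$ so that $(x_n)$ has a cluster point. Both properties pass to continuous images and imply pseudocompactness.

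We write $\operatorname{var}(H)$ for the variety generated by a group $H$. A subset $Y$ of a group in a variety $\mathcal V$ is *$\mathcal V$-independent* if $\langle Y\rangle$ is $\mathcal V$-free with basis $Y$. Equivalently, every word that takes the value $1$ on a tuple of distinct elements of $Y$ is a law of $\mathcal V$. A group is *relatively free* if it is free in some variety.

### Previous results

Dorantes-Aldama and Shakhmatov [1, Theorem 6.6] proved the following. If a compact metrizable group $H\in\mathcal V$ has arbitrarily large finite $\mathcal V$-independent subsets, then $H^{\mathfrak c}$ has a dense $\mathcal V$-independent SSP subset of size $\mathfrak c$. These hypotheses force $\mathcal V=\operatorname{var}(H)$. They deduced that the free group and the free Abelian group of rank $\mathfrak c$ admit SSP group topologies. They also proved that dyadic spaces and $\omega$-bounded groups are SSP.

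The general problem has two forms.

* **García-Ferreira and Tomita [3, Question 2.7].** If an Abelian group admits a pseudocompact group topology, does it admit a selectively pseudocompact one?
* **Dorantes-Aldama and Shakhmatov [2, Question 1.5].** Does it admit an SSP one?

The best previous results that we know are in [2]. There the theorem above is extended from $\mathfrak c$ to cardinals $\kappa=\kappa^\omega$, with independent sets of any size between $\kappa$ and $2^\kappa$ when $\mathcal V$ is Abelian. Positive answers are obtained

* under the Singular Cardinal Hypothesis, for torsion Abelian groups, for torsion-free Abelian groups, and for some related groups;
* under GCH, for the free groups of precompact varieties.

Recently Dikranjan, Dorantes-Aldama and Shakhmatov [5] described the Abelian groups that admit a pseudocompact group topology, completing the work begun in [4]. That description concerns pseudocompactness alone, and we do not use it.

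### New results

**Definition.** A space $X$ is *Cantor pseudocompact* if, for every continuous map $f$ from $X$ to a metrizable space, there is a compact metrizable subspace $L\subseteq X$ with $f(L)=f(X)$.

This property implies SSP (Lemma 2.1), and it is strictly stronger even for Boolean groups (Example 6.2).

For an infinite cardinal $\kappa$, let $\delta(\kappa)$ be the least size of a subset of $\{0,1\}^\kappa$ that projects onto every countable subproduct. All our results are proved in ZFC.

**Theorem A.** *Let $H$ be a nontrivial compact metrizable group and let $\kappa$ be uncountable. Then $H^\kappa$ has a dense, $\operatorname{var}(H)$-independent, Cantor pseudocompact subset of size $\tau$ if and only if $\delta(\kappa)\le\tau\le2^\kappa$.*

The case $\kappa=\tau=\mathfrak c$ already strengthens [1, Theorem 6.6].

**Theorem B.** *Let $G$ be an Abelian group or a relatively free group. If $G$ admits a pseudocompact group topology of weight $\sigma$, then it admits a Cantor pseudocompact, and hence SSP, group topology of weight $\sigma$.*

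This answers both questions in full. It removes the set-theoretic hypotheses from [2], covers all mixed Abelian groups, preserves the weight, and gives a stronger property. Countable compactness cannot be obtained instead, by [1, Examples 7.7 and 7.8].

The last theorem shows how far commutativity is needed.

**Theorem C.** *For a variety of groups $\mathcal V$, the following are equivalent.*

1. *Every pseudocompact group in $\mathcal V$ admits a Cantor pseudocompact group topology.*
2. *Every pseudocompact group in $\mathcal V$ admits a selectively pseudocompact group topology.*
3. *Every finite group in $\mathcal V$ is Abelian.*

*Moreover, there is a pseudocompact group of size $\mathfrak c$, nilpotency class $2$ and exponent $4$ that admits no selectively pseudocompact group topology.*

The constructions in [1, 2] enumerate all sequences of basic open sets and therefore use $\kappa^\omega$ points. We instead take a smallest set that projects onto all countable subproducts of $C(2^\omega,H)^\kappa$, and regard each of its elements as a map from the Cantor set into $H^\kappa$. This uses only $\delta(\kappa)$ points, the number that pseudocompactness itself requires.

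## 2. Preliminaries

Let $\mathbf C=2^\omega$ be the Cantor set, $\mathbb T$ the circle group, and $\mathbb Z(q)$ the cyclic group of order $q$. For an Abelian group $A$, we write $r_0(A)$ for its torsion-free rank, $A[n]$ for the kernel of multiplication by $n$, and $A^{(\alpha)}$ for a direct sum of $\alpha$ copies of $A$.

We use the following standard results.

**(F1)** A topological group $G$ is pseudocompact if and only if it is a $G_\delta$-dense subgroup of a compact group $K$, its completion [8]. In that case $w(G)=w(K)$.

**(F2)** A pseudocompact group of infinite weight $\kappa$ has size between $\delta(\kappa)$ and $2^\kappa$ [9]; see also [4].

**(F3)** If $K$ is a compact Abelian group with Pontryagin dual $X$, then the duals of $nK$ and $K/nK$ are isomorphic to $nX$ and $X[n]$, respectively. Also $w(K)=|X|$. Hence $w(K)\le w(N)+w(K/N)+\omega$ for every closed subgroup $N$.

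**(F4)** A bounded Abelian group is a direct sum of cyclic groups. A bounded pure subgroup is a direct summand. For every prime $p$, an Abelian group $A$ has a $p$-basic subgroup: a $p$-pure subgroup $B$ which is a direct sum of infinite cyclic groups and cyclic $p$-groups, and for which $A/B$ is $p$-divisible. See [10].

The function $\delta$ is nondecreasing and satisfies $\mathfrak c\le\delta(\kappa)\le\kappa^\omega$. In particular, $\delta(\omega_1)=\delta(\mathfrak c)=\mathfrak c$. We also need the known inequality

$$\operatorname{cf}\delta(\kappa)>\omega. \tag{1}$$

To see it, let $D_j\subseteq\{0,1\}^\kappa$ have size less than $\delta(\kappa)$ for each $j<\omega$. Partition $\kappa$ into sets $J_j$ of size $\kappa$. For each $j$, some function $s_j$ from a countable subset of $J_j$ to $\{0,1\}$ has no extension in $D_j$. Then $\bigcup_j s_j$ has no extension in $\bigcup_jD_j$.

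**Lemma 2.1.** *If $X$ is Cantor pseudocompact and $(U_n)$ is a sequence of nonempty open sets, then some compact metrizable subspace of $X$ meets every $U_n$. In particular, $X$ is SSP.*

*Proof.* Choose continuous functions $f_n:X\to[0,1]$ that attain the value $1$ and vanish outside $U_n$. Apply the definition to $f=(f_n):X\to[0,1]^\omega$. The resulting subspace meets every $U_n$ and is sequentially compact. ∎

Thus our topologies are also pseudo-$\omega$-bounded in the sense of [11], and so strongly $p$-pseudocompact for every free ultrafilter $p$ on $\omega$.

Let $\Pi=\prod_{i\in I}M_i$ be a product of nonempty compact metrizable spaces, with projections $\pi_S$. Call $X\subseteq\Pi$ *full* if, for every countable $S\subseteq I$ and every continuous $u:\mathbf C\to\prod_{i\in S}M_i$, there is a continuous $h:\mathbf C\to X$ with $\pi_S\circ h=u$. Supersets of full sets are full, and a finite product of full sets is full.

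**Lemma 2.2.** *A full set $X\subseteq\Pi$ is dense and Cantor pseudocompact.*

*Proof.* Taking constant maps $u$ shows that $X$ projects onto every countable subproduct. So $X$ is dense.

Let $f$ map $X$ continuously onto a metrizable space $M$. We recall why $f$ depends on countably many coordinates. The spaces $\Pi$, $X$ and $M$ satisfy the countable chain condition, so $M$ has a countable base $(V_j)$. For each $j$, take a maximal disjoint family of nonempty basic open sets $W\subseteq\Pi$ with $f(W\cap X)\subseteq V_j$. Let $O_j$ be its union. Maximality and density give

$$f^{-1}(V_j)\subseteq X\cap\overline{O_j}\subseteq f^{-1}(\overline{V_j}).$$

These families are countable, so all the sets $\overline{O_j}$ depend on one countable set $S$ of coordinates. If $x,x'\in X$ agree on $S$, then $f(x)\in V_j$ implies $f(x')\in\overline{V_j}$ for every $j$. Hence $f(x)=f(x')$.

Now choose a continuous surjection $u:\mathbf C\to\prod_{i\in S}M_i$ and lift it to $h:\mathbf C\to X$. Then $h(\mathbf C)$ is compact and metrizable, and $f(h(\mathbf C))=f(X)$. ∎

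## 3. Independent sets and relatively free groups

The next proposition is an analogue, with Cantor sets in place of points, of the construction of dense pseudocompact independent sets in [4]. The use of locally constant functions is the familiar device behind the Hewitt–Marczewski–Pondiczery theorem.

For $J\subseteq\kappa$, we identify $H^J$ with the subgroup of $H^\kappa$ consisting of the elements that are trivial outside $J$.

**Proposition 3.1.** *Let $H$ be a nontrivial compact metrizable group, let $\kappa>\omega$, and let $\delta(\kappa)\le\tau\le2^\kappa$. Then there are a full $\operatorname{var}(H)$-independent set $Y\subseteq H^\kappa$ of size $\tau$ and a set $J\subseteq\kappa$ of size $\kappa$ such that $\langle Y\rangle\cap H^J=\{1\}$.*

*Proof.* **Construction.** Let $Z$ be the set of continuous maps $\mathbf C\to H$. Since $|Z|\le\mathfrak c$, there is a surjection $\{0,1\}^\omega\to Z$. Apply it coordinatewise to a subset of $(\{0,1\}^\omega)^\kappa\cong\{0,1\}^\kappa$ witnessing the definition of $\delta(\kappa)$. We obtain a set $D\subseteq Z^\kappa$, of size at most $\delta(\kappa)$, that projects onto $Z^S$ for every countable $S\subseteq\kappa$.

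Enumerate $D\times\omega_1$ as $\{(d_\alpha,\eta_\alpha):\alpha<\tau\}$, allowing repetitions. Choose distinct points $p_\alpha\in\{0,1\}^\kappa$ for $\alpha<\tau$.

Let $H_0$ be a countable dense subset of $H$. Let $\Phi$ be the set of locally constant maps from $P=\{0,1\}^\kappa\times\mathbf C$ to $H_0$. The space $P$ is compact and has $\kappa$ clopen sets, so $|\Phi|=\kappa$. Every map from a finite subset of $P$ to $H_0$ extends to a member of $\Phi$.

Partition $\kappa$ into sets $I_\xi$, $\xi<\omega_1$, each of size $\kappa$. Choose $\varphi_i\in\Phi$ for $i<\kappa$ so that $\{\varphi_i:i\in I_\xi\}=\Phi$ for every $\xi$. Define $h_\alpha:\mathbf C\to H^\kappa$ by

$$
h_\alpha(t)(i)=
\begin{cases}
d_\alpha(i)(t)&\text{if } i\in I_\xi\text{ and }\xi<\eta_\alpha,\\
\varphi_i(p_\alpha,t)&\text{if } i\in I_\xi\text{ and }\xi\ge\eta_\alpha.
\end{cases}
$$

Each coordinate is continuous in $t$, so $h_\alpha$ is continuous. Put $Y=\bigcup_{\alpha<\tau}h_\alpha(\mathbf C)$ and $J=I_0$.

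**Fullness.** Let $S\subseteq\kappa$ be countable, and let $u=(u_i)_{i\in S}:\mathbf C\to H^S$ be continuous. Choose $d\in D$ with $d(i)=u_i$ for all $i\in S$. Choose $\eta<\omega_1$ with $S\subseteq\bigcup_{\xi<\eta}I_\xi$. If $(d_\alpha,\eta_\alpha)=(d,\eta)$, then $\pi_S\circ h_\alpha=u$.

**Independence.** Let $(\alpha_1,t_1),\dots,(\alpha_r,t_r)$ be distinct elements of $\tau\times\mathbf C$, and let $v(x_1,\dots,x_r)$ be a word that is not a law of $H$. By continuity and density, there are $a_1,\dots,a_r\in H_0$ with $v(a_1,\dots,a_r)\ne1$.

Choose $\xi<\omega_1$ greater than every $\eta_{\alpha_k}$. The points $(p_{\alpha_k},t_k)$ are distinct, so some $i\in I_\xi$ satisfies $\varphi_i(p_{\alpha_k},t_k)=a_k$ for all $k$. Then

$$v\bigl(h_{\alpha_1}(t_1),\dots,h_{\alpha_r}(t_r)\bigr)(i)\ne1,\qquad i\notin J. \tag{2}$$

Taking $v=x_1x_2^{-1}$ shows that $(\alpha,t)\mapsto h_\alpha(t)$ is injective. Hence $|Y|=\tau\cdot\mathfrak c=\tau$. For general $v$, (2) shows that $Y$ is $\operatorname{var}(H)$-independent.

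Finally, a nonidentity element of $\langle Y\rangle$ is the value, at distinct elements of $Y$, of a word that is not a law of $H$. By (2), it does not belong to $H^J$. ∎

**Proof of Theorem A.** Sufficiency follows from Proposition 3.1 and Lemma 2.2.

Conversely, let $Y\subseteq H^\kappa$ be dense and pseudocompact. Its projection to a countable subproduct is dense and compact, so it is the whole subproduct. Applying a surjection $H\to\{0,1\}$ coordinatewise gives $|Y|\ge\delta(\kappa)$. Also $|Y|\le|H^\kappa|=2^\kappa$. ∎

The following lemma is well known.

**Lemma 3.2.** *Let $G$ be a subgroup of a compact group. If a word $v$ is not a law of $G$, then it is not a law of some finite group in $\operatorname{var}(G)$.*

*Proof.* Suppose that $g=v(g_1,\dots,g_r)\ne1$. By the Peter–Weyl theorem, some finite-dimensional representation $\rho$ satisfies $\rho(g)\ne1$. Finitely generated linear groups are residually finite, by Mal'cev's theorem. So $\rho(g)$ survives in a finite quotient of $\rho(\langle g_1,\dots,g_r\rangle)$. This quotient belongs to $\operatorname{var}(G)$. ∎

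**Proof of Theorem B for relatively free groups.** Let $G$ be $\mathcal V$-free of rank $\tau$, with a pseudocompact group topology of weight $\sigma$. If $\sigma\le\omega$, this topology is compact and metrizable, and there is nothing to prove.

Let $\sigma>\omega$. By (F2), $G$ is uncountable. Hence $\tau=|G|$, $\operatorname{var}(G)=\mathcal V$, and $\delta(\sigma)\le\tau\le2^\sigma$.

For each of the countably many words $v$ that are not laws of $\mathcal V$, Lemma 3.2 gives a finite group $F_v\in\mathcal V$ in which $v$ is not a law. The group $H=\prod_vF_v$ is nontrivial, compact and metrizable, and $\operatorname{var}(H)=\mathcal V$. Take $Y\subseteq H^\sigma$ of size $\tau$ from Proposition 3.1. Then $\langle Y\rangle\cong G$ is a full subgroup of $H^\sigma$. It is Cantor pseudocompact and has weight $\sigma$. ∎

## 4. Abelian groups

Throughout this section, groups are Abelian and $\sigma$ is an uncountable cardinal.

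Call a group *$\sigma$-good* if it is algebraically isomorphic to a full subgroup of a product of at most $\sigma$ compact metrizable groups. Such a group admits a Cantor pseudocompact group topology of weight at most $\sigma$. Compact metrizable groups are $\sigma$-good, and so are finite direct sums of $\sigma$-good groups.

Call a cardinal $\tau$ *$\sigma$-admissible* if it is finite, or if $\delta(\kappa)\le\tau\le2^\kappa$ for some $\kappa$ with $\omega<\kappa\le\sigma$. Then

$$\text{every pseudocompact group of weight at most }\sigma\text{ has }\sigma\text{-admissible size.} \tag{3}$$

For uncountable weight this is (F2). An infinite pseudocompact group of countable weight has size $\mathfrak c$, and we may take $\kappa=\omega_1$.

### 4.1. Two classes of good groups

The algebraic steps in the next two lemmas follow the pattern of [4] and [2].

**Lemma 4.1.** *Let $(R,H)$ be either $(\mathbb Z,\mathbb T)$ or $(\mathbb Z/q\mathbb Z,\mathbb Z(q))$, where $q>1$ is a prime power. Let $\kappa>\omega$. Suppose that an $R$-module $A$ has size at most $2^\kappa$ and contains a free submodule $F$ of rank $\delta(\kappa)$. Then $A$ is isomorphic to a full subgroup of $H^\kappa$.*

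*Proof.* The variety $\operatorname{var}(H)$ consists of all $R$-modules, and every power of $H$ is an injective $R$-module. Moreover,

$$\mathbb T^\kappa\cong(\mathbb Q\oplus\mathbb Q/\mathbb Z)^{(2^\kappa)},\qquad \mathbb Z(q)^\kappa\cong\mathbb Z(q)^{(2^\kappa)}.$$

So every $R$-module of size at most $2^\kappa$ embeds in $H^\kappa$.

Take $Y$ and $J$ from Proposition 3.1 with $\tau=\delta(\kappa)$, and put $E=H^J$. By injectivity, the projection $\langle Y\rangle\oplus E\to E$ extends to a homomorphism $H^\kappa\to E$. Let $E'$ be its kernel. Then $H^\kappa=E'\oplus E$, the module $E'$ is injective, and $Y\subseteq E'$.

Extend an isomorphism $F\to\langle Y\rangle$ to a homomorphism $f:A\to E'$. Since $A/F$ embeds in $E$, there is a homomorphism $g:A\to E$ with kernel $F$.

If $f(a)+g(a)=0$, then $f(a)=g(a)=0$. Thus $a\in F$, and so $a=0$. Therefore $f+g$ is injective. Its image contains $Y$, so it is full. ∎

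**Lemma 4.2.** *Let $B$ be a bounded group such that $|sB|$ is $\sigma$-admissible for every integer $s\ge1$. Then $B$ is $\sigma$-good.*

*Proof.* Each primary component of $B$ has the form $mB$, so it satisfies the same hypothesis. We may therefore assume that

$$B=\bigoplus_{k=1}^r\mathbb Z(p^k)^{(\alpha_k)}.$$

For each $k$ with $\alpha_k$ infinite, let $\ell(k)$ be the largest index in $\{k,\dots,r\}$ at which $\max_{j\ge k}\alpha_j$ is attained. For each value $l$ of the function $\ell$, put

$$B_l=\bigoplus_{\ell(k)=l}\mathbb Z(p^k)^{(\alpha_k)}.$$

We have $\ell(l)=l$, and $\alpha_j<\alpha_l$ for $j>l$. Hence $\alpha_l=|p^{l-1}B|$ is an infinite $\sigma$-admissible cardinal. The group $B_l$ is a $\mathbb Z/p^l\mathbb Z$-module of size $\alpha_l$ containing a free submodule of rank $\alpha_l$. It is $\sigma$-good by Lemma 4.1.

Finally, $B$ is the direct sum of a finite group and the finitely many groups $B_l$. ∎

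### 4.2. Two structural lemmas

The first lemma is a standard splitting argument; compare [7, Lemma 4.1]. We shall apply it both to a group and to the dual of its completion.

**Lemma 4.3.** *For every group $A$ and every $n\ge1$, there is a decomposition $A=A'\oplus B$ such that*

1. *$nB=0$ and $|A'|\le|nA|+\omega$;*
2. *$A'[n]$ is a direct sum of groups $\mathbb Z(p^k)$, where $p$ is a prime divisor of $n$ and $p^k$ is the largest power of $p$ dividing $n$.*

*Proof.* By Zorn's lemma, choose $B$ maximal among the pure subgroups of $A$ annihilated by $n$. By (F4), $A=A'\oplus B$ for some $A'$.

Let $p^k$, with $k\ge1$, be the largest power of a prime $p$ dividing $n$. We claim that $A'[p]\subseteq p^kA'$. Otherwise some $x\in A'$ of order $p$ has $p$-height $h<k$ in $A'$. Write $x=p^hy$ with $y\in A'$. For $0\le j\le h$, the element $p^jy$ has $p$-height exactly $j$, since otherwise $x$ would have height greater than $h$. So $\langle y\rangle$ is pure in $A'$, and its order $p^{h+1}$ divides $n$. The subgroup $B\oplus\langle y\rangle$ then contradicts the maximality of $B$.

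By the claim, every element of order $p$ in $A'[p^k]$ is divisible by $p^{k-1}$ within $A'[p^k]$. Thus all nonzero cyclic summands of $A'[p^k]$ have order $p^k$. This proves assertion 2.

Multiplication by $n/p^k$ is an automorphism of the $p$-primary torsion subgroup. Hence the claim also gives $A'[p]\subseteq nA'=nA$. It follows that $|A'[n]|\le|nA|+\omega$. Since $A'/A'[n]\cong nA$, assertion 1 follows. ∎

The second lemma is due to Dikranjan and Giordano Bruno [6, Theorem 1.18]. According to [5], it was also proved in unpublished work of Dikranjan and Shakhmatov. We include a short proof.

**Lemma 4.4.** *Let $G$ be pseudocompact and let $\lambda>\omega$. If $w(nG)\ge\lambda$ for all $n\ge1$, then $r_0(G)\ge\delta(\lambda)$.*

*Proof.* Let $K$ be the completion of $G$. Choose a free subgroup $F$ of rank $r_0(G)$ with $G/F$ torsion. Then $G$ is the union of the subgroups $G_j=\{g\in G:j!g\in F\}$.

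Consider the group topology on $K$ generated by its $G_\delta$-sets. It has a base consisting of the cosets of the compact subgroups $N$ for which $K/N$ is metrizable. If every $G_j$ were nowhere dense in this topology, we could choose a decreasing sequence of such cosets $Z_j$ with $Z_j\cap G_j=\emptyset$. By compactness, $\bigcap_jZ_j$ would be a nonempty $G_\delta$-set missing $G$. This contradicts (F1).

So the closure of some $G_j$ in this topology is an open subgroup, and it contains a subgroup $N$ as above. Then $G_j\cap N$ is $G_\delta$-dense in $N$. Therefore the subgroup $j!(G_j\cap N)$ of $F$ is $G_\delta$-dense in $j!N$.

The group $j!K/j!N$ is a quotient of $K/N$, so it is metrizable. Since $w(j!K)\ge\lambda>\omega$, (F3) gives $w(j!N)\ge\lambda$. By (F1) and (F2), $|F|\ge\delta(\lambda)$. In particular $F$ is uncountable, so $r_0(G)=|F|$. ∎

### 4.3. Proof of Theorem B for Abelian groups

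As before, the case of finite or countable weight is trivial. Let $G$ be pseudocompact of uncountable weight $\sigma$, with completion $K$. Each $nG$ is pseudocompact and dense in $nK$. Put

$$\lambda=\min_{n\ge1}w(nG)=\min_{n\ge1}w(nK),$$

and fix an $n$ at which the minimum is attained. We first show that $G$ is $\sigma$-good, and then adjust the weight.

**Case 1: $\lambda>\omega$.** We have $|nG|\le2^\lambda$. By Lemma 4.3, $G$ is the direct sum of a group of size at most $2^\lambda$ and finitely many groups $\mathbb Z(q)^{(\alpha_q)}$, with $q$ a prime power. Absorb those with $\alpha_q\le2^\lambda$ into the first summand. This gives

$$G=G'\oplus B,\qquad |G'|\le2^\lambda,$$

where $B$ is a finite, possibly empty, direct sum of groups $\mathbb Z(q)^{(\alpha_q)}$ with $\alpha_q>2^\lambda$.

By Lemma 4.4, $r_0(G')=r_0(G)\ge\delta(\lambda)$. So $G'$ is $\sigma$-good, by Lemma 4.1 with $H=\mathbb T$ and $\kappa=\lambda$.

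For each $s\ge1$, either $sB=0$ or $|sB|>2^\lambda\ge|sG'|$. In the latter case $|sB|=|sG|$, which is $\sigma$-admissible by (3). So $B$ is $\sigma$-good by Lemma 4.2. Hence $G$ is $\sigma$-good.

**Case 2: $\lambda\le\omega$.** Let $X$ be the dual of $K$. By (F3), $nX$ is at most countable. Lemma 4.3 gives $X=X'\oplus X''$, with $X'$ at most countable and $nX''=0$. Dually,

$$K=M\times L,$$

where $M$ is compact and metrizable, and $nL=0$.

The group $M/nM$ is the dual of $X'[n]$. By assertion 2 of Lemma 4.3, it is a finite product of powers $\mathbb Z(p^k)^{J_p}$, where $p^k$ is the largest power of $p$ dividing $n$. Each such power is algebraically a direct sum of copies of $\mathbb Z(p^k)$, and $\mathbb Z(p^k)$ is a direct summand of $\mathbb Z/n\mathbb Z$. Hence $M/nM$ is a projective $\mathbb Z/n\mathbb Z$-module.

Put $A=\{l\in L:(0,l)\in G\}$. Each set $\{x\}\times L$ is a $G_\delta$-set in $K$. Therefore $G$ projects onto $M$, and $A$ is $G_\delta$-dense in $L$. Define a homomorphism $\theta:M\to L/A$ by

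$$\theta(x)=l+A\quad\text{whenever }(x,l)\in G.$$

Since $nL=0$, the map $\theta$ factors through $M/nM$. By projectivity, it lifts to a homomorphism $t:M\to L$, which need not be continuous. The map

$$M\oplus A\to G,\qquad (x,a)\mapsto(x,t(x)+a)$$

is then an algebraic isomorphism.

The group $A$ is bounded and pseudocompact, of weight at most $\sigma$. By (3), applied to the groups $sA$, and Lemma 4.2, it is $\sigma$-good. Since $M$ is compact and metrizable, $G\cong M\oplus A$ is $\sigma$-good.

**Obtaining weight exactly $\sigma$.** If $\lambda=\sigma$, then Lemmas 4.4 and 4.1 embed $G$ as a full subgroup of $\mathbb T^\sigma$, and we are done.

Suppose that $\lambda<\sigma$. By (F3), $w(K/nK)=\sigma$. The image of $G$ in $K/nK$ is $G_\delta$-dense and is a quotient of $G/nG$. Thus $|G/nG|\ge\delta(\sigma)$. Since $|G/abG|\le|G/aG|\cdot|G/bG|$ for all $a,b\ge1$, some prime $p$ satisfies $|G/pG|\ge\delta(\sigma)$.

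Take a $p$-basic subgroup

$$Q=\mathbb Z^{(\beta_0)}\oplus\bigoplus_{k\ge1}\mathbb Z(p^k)^{(\beta_k)}$$

of $G$. As $G=Q+pG$, we have $|Q|\ge\delta(\sigma)$. By (1), $\beta_k\ge\delta(\sigma)$ for some $k\ge0$.

If $k=0$, Lemma 4.1 again embeds $G$ as a full subgroup of $\mathbb T^\sigma$.

If $k\ge1$, then $\mathbb Z(p^k)^{(\beta_k)}$ is a $p$-pure $p$-subgroup of $G$. It is therefore pure, and it is a direct summand by (F4). Consequently

$$G\cong G\oplus\mathbb Z(p^k)^{(\delta(\sigma))}.$$

The first summand is $\sigma$-good. By Lemma 4.1, the second is isomorphic to a full subgroup of $\mathbb Z(p^k)^\sigma$. So $G$ is isomorphic to a full subgroup of a product of compact metrizable groups, and this product has weight exactly $\sigma$. Lemma 2.2 and (F1) complete the proof. ∎

## 5. Proof of Theorem C

We need a pseudocompact group of prime exponent $p$ that is not selectively pseudocompact. For $p=2$, the first example is in [3]. The construction below makes all characters of countable subgroups continuous. This idea goes back to Tkachenko, and Shakhmatov and Yañez [13] used it to obstruct selective pseudocompactness.

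**Lemma 5.1.** *For every prime $p$, there is a $G_\delta$-dense subgroup $E\subseteq\mathbb Z(p)^{\mathfrak c}$ of size $\mathfrak c$ that is not selectively pseudocompact.*

*Proof.* List all functions from countable subsets of $\mathfrak c$ to $\mathbb Z(p)$ as $(f_\alpha)_{\alpha<\mathfrak c}$, with $\operatorname{dom}f_\alpha\subseteq\alpha$. To do so, list each function $\mathfrak c$ times and replace every entry violating the condition by the empty function. Each function still occurs, because $\operatorname{cf}\mathfrak c>\omega$.

Define $e_\alpha\in\mathbb Z(p)^{\mathfrak c}$ by

$$
e_\alpha(\beta)=
\begin{cases}
f_\alpha(\beta)&\text{if }\beta\in\operatorname{dom}f_\alpha,\\
f_\beta(\alpha)&\text{if }\alpha\in\operatorname{dom}f_\beta,\\
0&\text{otherwise.}
\end{cases}
$$

The first case requires $\beta<\alpha$ and the second requires $\alpha<\beta$, so they do not conflict. Let $E$ be the linear span of the $e_\alpha$. Since $e_\alpha$ extends $f_\alpha$, the group $E$ is $G_\delta$-dense and has size $\mathfrak c$.

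Consider the nonempty open sets

$$U_n=\{x\in E:x(0)=\dots=x(n-1)=0,\ x(n)=1\},\qquad n<\omega.$$

Choose any $x_n\in U_n$ and any $x\in E$. The $x_n$ are linearly independent. Hence there is an $N$ such that either $x=0$ or $x\notin\operatorname{span}\{x_n:n\ge N\}$. So some linear functional $\psi$ on $E$ satisfies $\psi(x)=0$ and $\psi(x_n)=1$ for all $n\ge N$.

Choose a countable set $S$ such that $x$ and all the $x_n$ lie in $\operatorname{span}\{e_\alpha:\alpha\in S\}$. Choose $\beta$ such that $f_\beta$ is the function $\alpha\mapsto\psi(e_\alpha)$ on $S$. On this span, evaluation at $\beta$ agrees with $\psi$. Thus $\{z\in E:z(\beta)=0\}$ is a neighbourhood of $x$ containing no $x_n$ with $n\ge N$. So $(x_n)$ has no cluster point in $E$. ∎

**Proof of Theorem C.** The implication 1 ⇒ 2 follows from Lemma 2.1.

For 3 ⇒ 1, apply Lemma 3.2 to the commutator word. It shows that every pseudocompact group in $\mathcal V$ is Abelian, so Theorem B applies.

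For 2 ⇒ 3, suppose that $\mathcal V$ contains a non-Abelian finite group, and let $F$ be one of least order. All proper subgroups of $F$ are Abelian, so $F$ is solvable by the Miller–Moreno theorem [14]. Hence there is an epimorphism $\rho:F\to\mathbb Z(p)$ for some prime $p$.

The kernel $A$ of $\rho$ is Abelian. It is not central, because $F/A$ is cyclic and $F$ is non-Abelian. Choose a noncentral element $a\in A$. Its centralizer is a proper subgroup containing $A$, so it equals $A$.

Let $\bar\rho:F^{\mathfrak c}\to\mathbb Z(p)^{\mathfrak c}$ be the coordinatewise map, and take $E$ from Lemma 5.1. The group $\bar\rho^{-1}(E)$ projects onto every countable subproduct of $F^{\mathfrak c}$. For each $i<\mathfrak c$, it contains the element $a_i$ that equals $a$ at coordinate $i$ and $1$ elsewhere.

The countable subproducts have only $\mathfrak c$ points altogether. We can therefore choose a subgroup $G\subseteq\bar\rho^{-1}(E)$ of size $\mathfrak c$ that contains every $a_i$, satisfies $\bar\rho(G)=E$, and projects onto every countable subproduct. Then $G\in\mathcal V$, and $G$ is pseudocompact by (F1).

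Now give $G$ any Hausdorff group topology. The kernel of $g\mapsto\rho(g(i))$ is the centralizer of $a_i$ in $G$. It is closed and has finite index, so it is open. Hence $\bar\rho:G\to E$ is a continuous surjection. Since $E$ is not selectively pseudocompact, neither is $G$. Thus assertion 2 fails.

For the final statement, carry out this construction with $F$ the dihedral group of order $8$. ∎

## 6. The class of Cantor pseudocompact spaces

We finish by showing that the results of [1] on dyadic spaces and $\omega$-bounded groups also hold for the stronger property, and that the property is strictly stronger. Recall that a space is *$\omega$-bounded* if all its countable subsets have compact closure.

**Proposition 6.1.** *Cantor pseudocompactness is preserved by continuous images and arbitrary products. All dyadic spaces and all $\omega$-bounded groups are Cantor pseudocompact.*

*Proof.* Preservation by images follows because a Hausdorff continuous image of a compact metrizable space is compact and metrizable.

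Let $X=\prod_iX_i$, with each $X_i$ nonempty and Cantor pseudocompact. Products of SSP spaces are SSP [1], so $X$ is pseudocompact. By Glicksberg's theorem [12], $\beta X=\prod_i\beta X_i$.

Let $f$ be a continuous map from $X$ to a metrizable space. Its image is compact and metrizable, so $f$ extends to $\prod_i\beta X_i$. Embed the image in $[0,1]^\omega$ and apply the Stone–Weierstrass theorem to each coordinate of the extension. We obtain a countable set $J$ and continuous maps $g_i:X_i\to\mathbb R^\omega$, for $i\in J$, such that $f(x)$ is determined by $(g_i(x_i))_{i\in J}$.

For $i\in J$, choose a compact metrizable $L_i\subseteq X_i$ with $g_i(L_i)=g_i(X_i)$. For $i\notin J$, let $L_i$ be a singleton. Then $\prod_iL_i$ is compact and metrizable, and $f$ maps it onto $f(X)$.

It follows that dyadic spaces, and in particular compact groups, are Cantor pseudocompact.

Finally, let $G$ be an $\omega$-bounded group and let $f$ map $G$ continuously to a metrizable space. The image $f(G)$ is compact, so there is a countable $D\subseteq G$ with $f(D)$ dense in $f(G)$. The subgroup $K=\overline{\langle D\rangle}$ is compact, and $f(K)=f(G)$. Now apply the result for compact groups to $K$. ∎

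**Example 6.2.** *There is an SSP Boolean group that is not Cantor pseudocompact.*

*Proof.* Let $W=\mathbb Z(2)^\omega$, and let $\Sigma\subseteq W^{\omega_1}$ be the subgroup of elements with countable support. Since $|\Sigma|=\mathfrak c$, and each Cantor set in $\Sigma$ is the closure of a countable set, we can list the Cantor sets in $\Sigma$ as $(L_\alpha)_{\alpha<\mathfrak c}$. Also list as $(\eta_\alpha,s_\alpha)_{\alpha<\mathfrak c}$ all pairs consisting of an ordinal $\eta<\omega_1$ and a continuous map $s:\omega+1\to W^\eta$.

We construct increasing subgroups $G_\alpha\subseteq\Sigma$ with $|G_\alpha|\le|\alpha|+\omega$, and points $z_\alpha\in L_\alpha$, so that $z_\beta\notin G_\alpha$ whenever $\beta\le\alpha$. Start with $G_0=0$ and take unions at limit stages.

Given $G_\alpha$, choose $z_\alpha\in L_\alpha\setminus G_\alpha$. Let $N\subseteq W$ be generated by the $\eta_\alpha$-th coordinates of the elements of $G_\alpha\cup\{z_\beta:\beta\le\alpha\}$. Then $|N|<\mathfrak c$, whereas every nonempty open subset of $W$ has size $\mathfrak c$. So we can choose $v_\omega\in W$, and then a sequence $v_k\to v_\omega$, such that $(v_k)_{k\le\omega}$ is linearly independent modulo $N$.

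For $k\le\omega$, let $y_k$ agree with $s_\alpha(k)$ below $\eta_\alpha$, equal $v_k$ at $\eta_\alpha$, and vanish above $\eta_\alpha$. Then $y_k\to y_\omega$. Put $G_{\alpha+1}=G_\alpha+\langle y_k:k\le\omega\rangle$. Every element of $G_{\alpha+1}\setminus G_\alpha$ has its $\eta_\alpha$-th coordinate outside $N$. So no $z_\beta$ with $\beta\le\alpha$ has been added.

Let $G=\bigcup_{\alpha<\mathfrak c}G_\alpha$. Every convergent sequence in any $W^\eta$, $\eta<\omega_1$, lifts to a convergent sequence in $G$. A sequence of nonempty basic open sets depends only on coordinates below some $\eta<\omega_1$. Choose points in the projections of these sets to $W^\eta$, pass to a convergent subsequence, and lift it. This shows that $G$ is SSP.

The group $G$ contains no Cantor set, so all its compact metrizable subspaces are countable. Since $G$ maps continuously onto $W$, it is not Cantor pseudocompact. ∎

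## References

[1] A. Dorantes-Aldama and D. Shakhmatov, *Selective sequential pseudocompactness*, arXiv:1702.02055.

[2] A. Dorantes-Aldama and D. Shakhmatov, *Selectively sequentially pseudocompact group topologies on torsion and torsion-free Abelian groups*, arXiv:1708.06587.

[3] S. García-Ferreira and A. H. Tomita, *A pseudocompact group which is not strongly pseudocompact*, Topology Appl. 192 (2015), 138–144.

[4] D. Dikranjan and D. Shakhmatov, *Algebraic structure of pseudocompact groups*, Mem. Amer. Math. Soc. 133 (1998), no. 633.

[5] D. Dikranjan, A. Dorantes-Aldama and D. Shakhmatov, *A complete description of the algebraic structure of pseudocompact abelian groups*, arXiv:2611.03270.

[6] D. Dikranjan and A. Giordano Bruno, *w-Divisible groups*, Topology Appl. 155 (2008), 252–272.

[7] J. Galindo and S. Macario, *Pseudocompact group topologies with no infinite compact subsets*, arXiv:0812.5033.

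[8] W. W. Comfort and K. A. Ross, *Pseudocompactness and uniform continuity in topological groups*, Pacific J. Math. 16 (1966), 483–496.

[9] W. W. Comfort and L. C. Robertson, *Cardinality constraints for pseudocompact and for totally dense subgroups of compact topological groups*, Pacific J. Math. 119 (1985), 265–285.

[10] L. Fuchs, *Infinite Abelian Groups*, Vol. I, Academic Press, 1970.

[11] J. Angoa, Y. F. Ortiz-Castillo and Á. Tamariz-Mascarúa, *Ultrafilters and properties related to compactness*, Topology Proc. 43 (2014), 183–200.

[12] I. Glicksberg, *Stone–Čech compactifications of products*, Trans. Amer. Math. Soc. 90 (1959), 369–382.

[13] D. Shakhmatov and V. H. Yañez, *The impact of the Bohr topology on selective pseudocompactness*, arXiv:1801.09380.

[14] G. A. Miller and H. C. Moreno, *Non-abelian groups in which every subgroup is abelian*, Trans. Amer. Math. Soc. 4 (1903), 398–404.
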